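# A PTAS for three non-crossing Euclidean Steiner trees

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In the *k-Colored Non-Crossing Euclidean Steiner Forest* problem (k-CESF), we are given n terminals in the plane, each with one of k colours. We seek k disjoint trees, one containing each colour class, of minimum total length. OPT denotes the infimum.

**Previous results.** For k = 1 the problem is NP-hard [8] and has a PTAS [1, 9]. Efrat et al. [7] introduced the general problem. Bereg et al. [5] gave a PTAS for k = 2, a (5/3+ε)-approximation for k = 3, and ratios k+ε and O(√n log k) in general. For disjoint tours, there is an approximation scheme for two colours [6], ratio 5/3+ε for three [3], and ratio k+ε in general [4].

To my knowledge, 5/3+ε is still the best ratio for 3-CESF. Baligács et al. [3], who study tours, describe a PTAS for 3-CESF as a main open question left by [5]. They suggest that 5/3 could be a natural barrier. We settle the question.

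**Theorem 1.** For every ε > 0, 3-CESF has a deterministic (1+ε)-approximation algorithm with running time $n^{2^{O(1/\varepsilon)}}$.

**Method.** Arora's method needs a near-optimal solution whose crossings with each dissection boundary have a short description. For three colours, the usual route through patching is blocked by the spiral pattern 012012….

We start from the two ideas of [3], both of which have counterparts in [5]. The first is *conditional patching*, which turns the pattern 0121012 into 012. The second is to lay parallel copies along a cheap curve where patching is unavailable.

We read colours as heights modulo 3 and extend conditional patching to arbitrary amplitude. On words, this is the reduction of Aslam and Rivest [2]. We then use parallel copies to round the heights of local extrema, so that conditional patching applies. Spirals remain, but they are monotone and therefore have short descriptions. Sections 2–5 prove a structure theorem, and Section 6 gives the algorithm.

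**Conventions.** We use the real RAM. All objects are polygonal and in general position. Spacings between parallel strands can be arbitrarily small, and we neglect their contribution to lengths. Let η be a power of two of order ε, sufficiently small. O(·) hides absolute constants, while O*(·) may hide a factor $2^{O(1/\eta)}$.

## 2. Patching

A *drawing* F consists of three disjoint trees containing the terminals of colours 0, 1, 2 ∈ ℤ/3. We study F relative to a finite family of disjoint simple closed *curves*. A curve σ has length |σ| and m(σ) crossings with F. Their colours form its cyclic *word*.

From one crossing to the next, the *height* takes the step in {−1,0,1} congruent to the change of colour.

- A *repeat* is a zero step.
- A *run* is a maximal sequence of equal nonzero steps.
- A *ridge* is a crossing higher than both neighbours, and a *valley* is one lower than both.
- Repeats, ridges and valleys are *breaks*.
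- The *range* of a stretch of crossings is its maximum height minus its minimum.

We may *slide* a crossing a distance d along its curve, preserving the order of crossings, at cost 2d in length. We may *merge* a repeat whose crossings are at distance d, at the same cost: join them on both sides of the curve and keep one crossing. Any cycle is broken by a tiny cut away from the curves.

A *face* is a component of the sphere minus F and the curves.

**Lemma 2.** One of the following holds.

1. Some two trees have no common face. In particular, their colours are never consecutive on a curve.
2. There are two *poles*, each in a face touching all three trees. Three paths between them, the *seams*, divide the sphere into three *lunes*, one containing each tree. A curve crosses a seam once between consecutive crossings of different colours, and nowhere else.

*Proof.* If the first alternative fails, join each pair of trees by an arc inside a face. The arcs can be chosen disjoint, since a face containing two of them touches all three trees and can hold all three.

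Thicken the trees. The arcs cut the rest of the sphere into two hexagons whose sides alternate between trees and arcs. The curves appear there as disjoint loops and chords. A chord between different trees cuts off one arc side. Any other chord or loop cuts off a disk containing no arc side.

In each hexagon, put a pole in the face that is not cut off. Join it to the midpoint of each arc, crossing once each chord that cuts off that arc. ∎

Given lunes, a *passage* is a component of the intersection of a curve with a lune. In the universal cover of the sphere minus the poles, the lunes lift to strips indexed by an integer *level*. Each strip contains one copy of its tree. Height differences along a lifted curve equal level differences. Around a simple closed curve, the level changes by 0 or ±3.

**Lemma 3 (Z-move).** Suppose 3a+1 consecutive crossings on a subarc of length ℓ have heights

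0, 1, …, a, …, 1, 0, 1, …, a,

up to translation and sign. We can delete the last 2a of them at cost O(aℓ), changing F only near the subarc. Lunes, if given, can be maintained with the same poles.

*Proof.* If no lunes are given, apply the proof of Lemma 2 to the subarc alone. The first alternative cannot occur: it requires a separating cycle formed by the subarc and the third tree, and hence a repeat.

Lift the subarc. Let x₁, x₂, x₃, x₄ be the ends of its three runs, at heights 0, a, 0, a. Let X be the side of the curve on which the tree path from x₂ to x₄ leaves x₂. This path and the subarc x₂x₄ form a Jordan curve separating x₁ from the X-side of x₃. Hence the tree path from x₃ to x₁ leaves x₃ on the other side, Y.

Cut F at all 3a+1 crossings, counting x₂ and x₃ in both of their runs. Join ends of equal height as follows:

- the first run to the second, on side X;
- the second run to the third, on side Y;
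- the X-ends of the third run to the Y-ends of the first, crossing the curve at the old positions of the first run.

These joins do not cross and have total length O(aℓ). The two ends at x₁ stay connected, as do those at x₄.

To check connectivity, cut the lunes along the passages of the 3a−1 inner crossings. Each piece contains one connected piece of its tree. Each borders both other colours, except for the two disks cut off at x₂ and x₃. The Y-end of x₂ is now joined to x₄. By the choice of X, one of these two lies in the disk at x₂ and the other in a non-exceptional piece. The symmetric statement holds at x₃.

Thicken the joins into coloured ribbons. We obtain a colouring of the sphere with the same two triple points, in which every region borders both other colours. The region boundaries contain no isolated loop, since an innermost one would bound a region with one neighbour. So there are again exactly three lunes, and each tree is connected. ∎

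A *zigzag* is a sequence of consecutive runs with strictly monotone lengths.

**Lemma 4 (sweeping).** Let σ have no repeats and let θ ≥ 1. Call a run *short* if its length is below θ, and *long* otherwise. Suppose that, after any sequence of Z-moves, every zigzag of short runs has total length at most S. At cost O((S+θ)|σ|), Z-moves and slides can eliminate all short runs or leave at most two runs.

*Proof.* Move a pointer once around σ. Drag along all crossings read since the last long run, together with the last ⌈θ⌉ steps of that run. Before the first long run, drag everything. Whenever a Z-move with a < θ becomes available among the dragged crossings, perform it at negligible cost. It deletes the last 2a crossings read.

No short run read so far is flanked by two runs at least as long. So the completed short runs being dragged form at most two zigzags, and we drag O(S+θ) crossings at a time.

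After a long run, short runs strictly decrease in length. Another long run can therefore appear only after they have disappeared. At the end, short runs survive only before the first and after the last long run, with total length O(S+θ).

While a short run and at least four runs remain, apply a Z-move to a shortest run. If its length is a, this costs O(a|σ|) and reduces the total length of short runs by at least a. ∎

For M ≥ 9, a curve with m crossings is *M-clean* if m ≤ M, or if it has no repeats and every run has length at least m/M. A curve with no repeats and at most two runs is M-clean. Merging repeats and sweeping with θ = m/(NJ) and S = Nθ gives:

**(C)** A curve with at most N breaks can be made NJ-clean at cost O(m|σ|/J).

The next lemma is essentially in [5].

**Lemma 5.** A new point at distance d from one tree can be attached to it at cost O(d).

*Proof.* The shortest connecting segment crosses only the other two trees. Merge repeats and sweep along it, using Z-moves with a = 1. At most three crossings remain. Slide them past the new point, and add the segment. ∎

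## 3. Flattening ridges

Assume lunes are given. Each curve has a nonnegative *toll*. The *weight* of a part of F is its length plus the tolls of its crossings. Write w(F) for the total weight. From now on, costs include the tolls of added crossings.

Fix J ≥ 7 and K = 2^J. We show how to adjust ridge heights at cost O(w(F)/J). Reversing all heights gives the same results for valleys.

### 3.1 Gates and pockets

A *gate* is a subarc of negligible length whose crossings have heights c, c+1, …, a, …, c, and whose two neighbouring crossings have height c−1. Its *depth* is p = a−c. Suppose we are given disjoint gates, each of depth at least 10K.

Choose i₀ modulo J uniformly at random. The *scales* are the powers 2^i with i ≥ 0 and i ≡ i₀ (mod J). The scale of a gate is the largest scale q ≤ p/10. Shorten the gate to depth min(p, Kq).

We compare levels in the cover, making all choices invariant under translation. The top passage of a lifted gate α cuts a disk Q_α(a) from strip a. For c ≤ j < a, its two passages at level j bound a quadrilateral Q_α(j). The upper side of Q_α(j) is the lower side of Q_α(j+1). The union of these sets is the *pocket* of α. Since curves cannot cross α:

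**(P)** A curve inside the pocket stays inside as long as its level is at least c.

Thus two pockets are disjoint at all common levels, or nested in the same way at all of them. Write β ≺ α if β is the inner one. Then a_β ≤ a_α, and ≺ is acyclic.

Cut F at every crossing of every gate. On the side away from the pocket, join the two ends at each level j < a by nested *caps*. The drawing falls into three *main trees* and one tree T_α(j) for each gate α and each of its levels j. Apart from caps, T_α(j) consists of the points of level j whose innermost pocket is that of α. Connectivity of these trees follows because every cut passage contains exactly one crossing, and each cap bridges one removed quadrilateral.

### 3.2 Clusters

We process scales in decreasing order, choosing a level b_α for each gate. Say that α *meets* β if a cap of β belongs to T_α(b_α).

Let β have scale q. Let β* be the innermost gate of scale at least q with β ≺ β*, if there is one. If β* has scale q and no gate of larger scale meets β, call β* the *parent* of β.

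In the plane, parent pointers may form cycles. Declare as *leaders* all gates without a parent, and one *special* gate on each cycle. Treat the remaining gates from parents to children. If the parent of β has leader λ and a_β > a_λ−3q, then β also has leader λ. Otherwise β becomes a leader.

Gates with the same leader λ form a *cluster*. They share integer levels b, y, z with

a_λ−6q < b ≤ a_λ−5q,  a_λ−2q < y ≤ a_λ−q,  b−4q ≤ z ≤ b−3q.

If λ is special, the range for y is lowered by q. Choose b uniformly at random and leave y and z free. Every gate of the cluster satisfies

a−6q < b < a−2q,  b+2q < y < b+5q,  a−3q < y < a+2q,  c < z.  (1)

**Lemma 6.** The following hold for all choices of y.

(a) A non-leader is met by its parent, and by no gate at a lower level.

(b) If α is the gate meeting β at the lowest level, then y_β ≤ y_α. If no gate meets β, then y_β < a_β.

*Proof.* Let β have scale q. A gate of smaller scale enclosing β has depth at most q, so all its levels are at least a_β−q. Hence the caps of β with levels in [c_{β*}, a_β−q) belong to β*.

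Gates outside β* can meet β only below c_{β*}. Such a gate of scale q has b > a_{β*}−6q > c_{β*}, so it does not meet β. This proves (a). An unmet gate is therefore a leader, which gives the second claim of (b). For the first claim there are three cases.

- *α has scale q′ > q.* Then b_α ≥ c_β ≥ a_β−q′. By (1), y_α > a_β+q′ > y_β.
- *α has scale q′ < q.* By (a), β is a leader. Thus y_α > a_α−3q′ ≥ a_β−q ≥ y_β.
- *α has scale q.* Then α = β*. A gate of larger scale could meet β only at a lower level, so α is the parent. Let λ be its leader. If β is not a leader, then y_β = y_α. If β is a non-special leader, then y_β ≤ a_λ−4q < y_α. If β is special, either λ is a higher translate of β, or λ is not special and y_α > a_β−2q ≥ y_β. ∎

The *spine* of a cluster is the union of its trees T_α(b), with the first level-b crossing of each non-leader restored. For the leader, we only extend the corresponding end up to the curve. A restored strand crosses only caps of lower level. By Lemma 6(a), the spines are therefore disjoint trees. Their points on curves are *marks*, and marks inherit the scale of their spine.

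We can fix the random choices so that

Σ (scale of a spine) · (weight of that spine) ≤ 6w(F)/J.  (2)

To see this, fix a point x of F. Given i₀, its expected contribution per unit weight is at most 1, since b is uniform among q values. If x is in no pocket, it contributes nothing. Otherwise let β be its innermost gate before shortening, and let a_β−d be its level.

The gate β is shortened only if a scale lies in (p/10, p), which happens for at most four values of i₀. If it is not shortened, x can be in a spine only when 2q_β < d < 6q_β. This happens for at most two values of i₀. Averaging proves (2).

### 3.3 The surgery

**Lemma 7.** For every choice of the levels y and z, we can change F at cost O(w(F)/J), maintaining lunes and poles. The words change only as follows.

1. Each gate is replaced by c, …, y, …, c.
2. Next to a mark outside the gates, on either side, a *wiggle* b+1, …, y, …, z, …, b−3q may be inserted, read away from the mark. This happens at every step from a mark to level b+1.

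Wiggles come in pairs. Each pair encloses an *excursion*: a stretch between two marks in which all other crossings, if any, are above b. Heights within the excursion drop by 3q. Each mark adds at most 30q crossings.

*Proof.* For each gate α, walk around T_α(b) between its two ends at α, on the side facing level b+1. Along this walk, lay parallel strands with levels

b+1, …, y, …, z, …, b−3q,

coloured by level modulo 3. There are at most 15q strands. Rename each level j > b of α as j−3q, which preserves colours. Put t = a−3q, so c < z < t < y.

*Inside the gate.* The ends on the pocket side now form six runs:

L₁: c↗y,  L₂: y↘z,  L₃: z↗t,  R₃: t↘z,  R₂: z↗y,  R₁: y↘c.

Inside the pocket, L_i is connected to R_i level by level. Join L₁ to L₂ at levels z ≤ j < y, and R₃ to R₂ at levels z < j ≤ t, by nested arcs. Extend the following ends to the curve: L₁ below z, L₃ from z to t−1, R₂ from t to y, and R₁ below y. They read c, …, y, …, c.

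For each j < y, the two new crossings of level j are connected as follows.

| Level | Connection |
|---|---|
| j ≤ z | L₁, R₁ |
| z < j < t | L₃, R₃, R₂, L₂, L₁, R₁ |
| t ≤ j < y | R₂, L₂, L₁, R₁ |

The bottom strand at z and the top tree at t hang from these connections. Thus everything belonging to α at level j forms one tree, with two ends on the curve if j < y and one if j = y.

*Outside the gate.* Draw a short segment from the gate outward through its caps. By Lemma 6(b), the first strands it crosses have levels c, c+1, …, y. Cut those below y and pull both ends to the gate. Attach a branch to the strand of level y. Connect these ends to the inner ones. Each tree of the gate is now spliced into, or hung from, a host of its own colour.

The host relation has no cycles. Give a tree of α with new level j the rank a_α−j. Its host is a main tree or belongs to a gate α′ ≻ α. In the latter case, the host has rank at least a_{α′}−j. If the ranks are equal, the top disks of α and α′ are strictly nested. Hence every tree is connected to a main tree, and we have a drawing.

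Neighbouring new strands have consecutive levels. Thickening them into ribbons creates no triple point, so the lunes persist.

Follow a curve from a mark across the new strands of α until it first returns to level b. By (P), applied in both directions, it returns to T_α(b) from above. This gives the pairing of wiggles. The cost follows from (2). ∎

The level-y strands of a cluster form a tree, its *crest*, by Lemma 6(a). We take it to begin just outside the leader's gate. It crosses the curves exactly at the tops of the cluster's gates and wiggles.

Lowering y by one, within its range, deletes the crest and fuses the two strands beside it into the new crest. This retracts a finger of the lunes and leaves all other crossings untouched.

**Lemma 8.**

(a) An excursion of scale q has range below 6q. All gates and marks strictly inside it have smaller scale.

(b) Suppose two marks outside the gates have scales at least q and are fewer than q steps apart on a curve. Then they have the same scale and height.

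*Proof.* (a) Let the excursion start at x ∈ T_α(b). By (P) it lies in the pocket of α, which bounds its range. Let β be a gate inside it, or the gate of a mark inside it. Then β ≺ α. If c_β ≤ b, then (P) puts x on β or in its pocket, which is impossible. So β has depth below 6q, and hence smaller scale.

(b) By (P) and (1), each mark lies in the pocket of the other's gate. Both gates are innermost, so they are the same lifted gate. ∎

An M-clean curve has *standard gates* of depth ⌊m/(2M)⌋ at all its ridges, provided this depth is at least 10K. Sliding their crossings together costs O(m|σ|/M). Let u be their scale, or let u = 1 if there are none. Then m/u = O(MK). Moreover:

**(G)** The curve has O(MK) marks, all of scale at least u. It has O(MK) breaks after flattening.

Without gates this is immediate. With gates, each mark outside them starts an excursion containing a gate. Its scale exceeds u by Lemma 8(a), and such marks on one run are at least u steps apart by Lemma 8(b).

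### 3.4 Alignment

Some curves will be designated *outer*. Choose a simple path Γ between the poles that avoids the spines and has the fewest crossings with outer curves. It exists because disjoint trees do not separate the sphere.

It crosses each part of an outer curve between consecutive marks at most once, since otherwise it could be shortcut along that part. An unmarked outer curve is also crossed at most once. We may require Γ to avoid further disjoint trees, counting their crossings as marks.

Fix a lift of the complement of Γ, and let H(x) be the level of a crossing x in that lift. Then H is constant on the marks of each spine. Along a curve, H minus the height changes only at Γ, by ±3 each time.

Call y *aligned* if H+y−b is a multiple of q on the cluster's spine. Define alignment of z likewise. Aligned values exist, because each range contains at least q consecutive integers.

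## 4. The outer dissection

Let U be the sum of the three minimum spanning tree lengths. Then U/2 ≤ OPT ≤ 3U, the upper bound being the shell construction of [7]. Assume U > 0.

If the terminals have diameter above 100U, the colours split into two groups at distance above 20U. The schemes of [1, 5] solve the groups separately, with disjoint outputs. Otherwise, a square of side L = O(U) contains every near-optimal drawing. Set

δ = ηU/n,  r = ⌈log₂(L/δ)⌉.

Fix a drawing F of length (1+O(η))OPT. By Lemma 5, we may add a dummy terminal of each colour at distance 10δ from a real one. Every tree then has diameter at least 10δ.

We recursively cut the square into rectangles, two at a time. Each rectangle gets a curve just inside its boundary, with children's curves inside the parent's. The thin region between these three curves is a *frame*.

### 4.1 Isolating the poles

Call a region *bad* if it contains a connected set that avoids F and touches all three trees. There are no three disjoint bad squares, since they would give a planar K₃,₃.

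Choose a bad square whose side is within a factor 2 of the infimum. Choose another in the same way among the bad squares disjoint from the first, if any exist. Let P be the set of their centres. Every bad square of side s is within distance 2s of P. So a rectangle with longer side s, at distance above 3s from P, is not bad. Call such a rectangle *regular*.

Recursively split every non-regular rectangle with s > δ. Cut its longer side in the middle third, along a line at distance at least s/100 from P. By averaging, we can choose the cut so that s times its number of crossings is O(ℓ). Here ℓ is the length of F in the rectangle at distances between s/100 and 5s from P.

Each point of F is charged O(1) times, and perimeters decrease geometrically down the hierarchy. The resulting *outer curves* therefore satisfy

Σ m(σ)|σ| = O(OPT).

Give each outer curve the toll |σ|, so w(F) = O(OPT). Apply Lemma 2. If its first alternative holds, go directly to Section 5. Otherwise we have lunes whose poles lie outside all regular rectangles.

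### 4.2 Simplifying the outer words

**Lemma 9.** At cost O(η·OPT), all outer curves can be made to have O*(1) breaks.

*Proof.* Suppose each has at most N breaks, where N ≥ 2^{100/η}. Put J = ⌊(log₂N)/100⌋. We reduce the bound to N^{0.9} at cost O(w(F)/J). Iterating proves the lemma, because the values 1/J sum to O(η).

*First flattening.* Make all curves NJ-clean by (C), and let m denote a curve's resulting number of crossings. Flatten ridges using standard gates, with z = b−4q and, provisionally, the largest allowed y.

Consider a curve with gates of scale q₀. All its ridges now lie on crests of scale at least q₀. By (1), all its runs are longer than 2q₀ for every allowed choice of y. If q₀ ≥ 10K, make a gate of depth q₀ at each valley, at cost O(q₀|σ|).

*Second flattening.* Choose the scales, clusters and spines for these valley gates, but postpone the surgery. Let u be a curve's valley-gate scale, or 1 if it has no valley gates. Then

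2m/u = O(NJK²) ≤ N^{1.1}.

Crests avoid the valley gates, so each crest is contained in a new spine or disjoint from all of them. Choose Γ avoiding both the crests and the new spines. Lower each crest by less than its scale until its value of H is a multiple of that scale.

These retractions do not touch the valley gates. They preserve the nesting of valley pockets, and they only remove or fuse parts of the new spines. So the choices already made remain valid. Now flatten the valleys with aligned y and z, using the same values of H.

Let m⁺ be m plus 30 times the sum of the scales of the curve's marks in both flattenings. It bounds the number of crossings throughout. By (2),

Σ (m⁺−m)|σ| = O(w(F)/J).

If m⁺ ≥ 2m, merge repeats and apply Z-moves until at most two runs remain. This costs O(m⁺|σ|) = O((m⁺−m)|σ|).

Suppose instead that m⁺ < 2m. After merging repeats, we claim that

Σ_{runs} dist(run length, uℤ) = O(N^{1.1}).  (3)

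This is trivial for u = 1. Otherwise, the curve has O(m/u) crest points and new marks, so Γ crosses it O(m/u) times. Every extremum is associated with one of these points, in order along the curve. Its height becomes a multiple of u after adding the value of H minus the height at that point. Shifts inside excursions are also multiples of u. The added correction has total variation O(m/u), which proves (3).

A Z-move replaces run lengths r₁, r₂, r₃ by r₁−r₂+r₃, so (3) persists. Put θ = 2m/N^{0.9}; if θ < 1, there is nothing to do.

In a zigzag of runs shorter than θ, only O(N^{0.55}) lengths are farther than N^{0.55} from uℤ. The others are distinct integers, so there are O((θ/u+1)N^{0.55}) = O(N^{0.75}) of them. Lemma 4 applies with

S = O(θN^{0.75}) = O(m/J),

and leaves at most N^{0.9} runs. ∎

Regular rectangles are still not bad. Otherwise, one would contain a path avoiding F and crossing a lune from seam to seam. Both poles are outside the rectangle, so its curve has a passage on each side of this path. The tree meets both passages, and must therefore cross the path.

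## 5. The inner dissection

In each regular rectangle W with a side longer than δ, take randomly shifted dyadic grids with spacings from about diam W down to δ. For each spacing ρ in decreasing order, cut along the vertical lines and then along the horizontal lines. This continues the binary hierarchy. With probability at least 0.9, all resulting sides in W have length at least δ/100.

The new curves are *inner*, and have toll |σ|/r. Draw them so close to the cutting lines, or to the curve of W, that they see the same crossings. Grid lines of spacing ρ cross F in W an expected O(|F∩W|/ρ) times. Hence the expected total weight is O(OPT).

Apply Lemma 2 to all curves. If the first alternative holds, every run has length at most 2. On each curve with m > r/η, merge repeats and sweep with θ = 3. This costs O(|σ|) = O(ηm|σ|/r) and leaves O(1) crossings. All words then have O*(r) letters, and we go directly to Theorem 13.

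Otherwise we have lunes with no pole in any regular rectangle. Heights are then well defined on every inner curve.

### 5.1 Initial patching

The following uses Arora's bottom-up charging [1].

**Lemma 10.** At expected cost O(η·OPT), every inner curve can be divided into O(1/η) pieces with these properties.

- No piece contains a repeat or admits a Z-move.
- Every ridge whose two runs within its piece are longer than 10K has a gate. Its depth is one less than the shorter run.

*Proof.* For a rectangle created at spacing ρ, divide its sides into dyadic intervals of length ηρ, clipped to W.

Process a dyadic interval I recursively. First process its halves, then merge repeats and apply Z-moves exhaustively by a fixed rule. Each crossing deleted at I costs O(|I|). Surviving crossings keep their positions and heights.

Then form the gates by sliding crossings to their ridges. Call the interval between successive crossings of equal height, in the original word of the line, a *gap*. Sliding costs at most twice the total length of the gaps contained in the piece.

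Thus a line with m crossings has O(m) possible charges, one for each deletion and each gap. They depend only on the line and the dyadic subdivision along it. A charge of size d is paid at spacing ρ only if ρ ≥ d/η.

Lines of spacing ρ occur with density 1/ρ, independently of that subdivision. Also, the sum of d/ρ over dyadic ρ ≥ d/η is O(η). Integrating over lines gives expected cost O(η|F∩W|).

Sides along the curve σ of W contribute Σ_ρ O(ηρ·m(σ)) = O(η·m(σ)|σ|). ∎

Fix shifts satisfying the side-length condition and, up to constants, both expectation bounds.

### 5.2 Rounding the ridges

Take J = 1/η. Make the outer curves O*(1)-clean by (C), and give them standard gates. Flatten the ridges at all gates, with aligned y and with z = b−3q.

By (G), Γ crosses each outer curve O*(1) times. It therefore divides each regular rectangle into O*(1) components. We obtain:

**(A)** On every inner curve, H minus the height takes O*(1) values.

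An *A-peak* is a crossing from which, in both directions, the height drops by A before exceeding its starting value. A Z-move replaces a stretch whose ends are its two extremes by a monotone stretch. So it creates no new heights of A-peaks, and neither does merging a repeat.

**Lemma 11.** For every scale q ≥ K, the heights of the 50q-peaks on an inner curve now lie in O*(1) residue classes modulo q.

*Proof.* For tops of gates and wiggles of scale at least q, this follows from alignment and (A). Their enclosing excursions shift them by multiples of q, by Lemma 8(a).

For the remaining peaks, consider the word before flattening. No Z-move applies within a piece, so its run lengths first strictly increase and then strictly decrease, possibly with a tie at the maximum. Its runs of length at most 10q form a prefix and a suffix, each of range at most 10q.

Consequently, O(1/η) stretches of range at most 10q cover all repeats and all ridges without a gate of scale at least q. Enlarge each stretch by the excursions of scale below q that meet it. Its range is then at most 12q. Every such excursion is included, by Lemma 8(a). So every remaining peak lies in the image of one of these stretches.

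Gates and wiggles of scale at most q change heights by less than 9q in total. Until it meets a wiggle of larger scale, the image of a stretch therefore has range at most 30q.

Suppose the image contains a wiggle of larger scale. Approached from either side, that wiggle descends at most one step before climbing by more than 2Kq, because z was chosen maximal. Hence none of the remaining peaks lies in this image.

If there is no such wiggle, the whole image has range below 50q, so all its 50q-peaks have the same height. Each stretch thus contributes at most one further height. ∎

In a zigzag, the ridges between runs with lengths in [A,2A) are A-peaks. Their heights are distinct and lie in an interval of length 2A. Apply Lemma 11 with the largest scale q ≤ A/50. The zigzag then has O*(1) such runs. For A < 50K², this bound is immediate because the lengths are distinct.

Summing over dyadic A shows that Lemma 4 applies with S = O*(θ), for every θ ≥ 1. Choose M = O*(r) sufficiently large. On every inner curve with m > M, merge repeats and sweep with θ = m/M. The cost is at most ηm|σ|/r per curve.

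Every inner curve is now M-clean. Moreover:

**(R)** Its ridge heights lie in O*(1) classes modulo some power of two v, where m/v = O*(r).

Indeed, if more than two runs survive the sweep, all ridges are θ-peaks and Lemma 11 applies. If θ < 50K², take v = 1. With at most two runs, there is at most one ridge.

### 5.3 Rounding the valleys

The outer curves still have O*(1) breaks by (G). Make them O*(1)-clean again. Give all curves standard valley gates, and flatten the valleys with aligned y and z. Property (A) holds for this flattening too.

The total cost so far is O(η·OPT), and the total weight is O(OPT). Since every side has length at least δ/100, the total number of crossings is polynomial in n/η.

**Lemma 12.** Every final word has O*(r) breaks and an efficiently decodable description of O*(r) bits.

*Proof.* The bound on breaks follows from (G). An outer word has O*(1) breaks, which we list explicitly.

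For an inner curve, number the m crossings before the last flattening and let h denote their heights. Let u be as in (G), so m/u = O*(r). There are O*(r) old breaks and new wiggles. Record the following.

1. **Order and approximate positions.** List these objects with their types. For each, record ⌊index/u⌋ and ⌊h/u⌋, using its mark for a wiggle. Successive differences in unary take O*(r) bits. If there are no gates, u = 1 and this determines the old word.

2. **Exact old ridge heights.** By (R), record the residue classes, each ridge's class, and successive differences of ⌊h/v⌋ in unary. This takes O*(r) bits.

3. **Scales of wiggles.** For each scale q ≥ u, divide the indices into windows of length q. By Lemma 8(b), all wiggles of scale at least q in one window have the same scale. Record whether it equals q. This takes Σ_q (m/q+1) = O*(r) bits, since all occurring scales are polynomially bounded.

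4. **New extrema.** Record the O*(1) values of H−h modulo the largest occurring scale. For a gate or wiggle of scale q, the levels y and z lie within 10q of a height known to within u ≤ q. Their residues modulo q are determined by H−h at its mark. So each needs O*(1) further bits.

The scales and types determine the shifts inside excursions. We can therefore recover every break with its final height, and hence the word. ∎

### 5.4 The structure theorem

Place r/η equally spaced *portals* on every curve. A *placed word* is a word together with the portal of each crossing.

**Theorem 13.** In time $2^{O^*(r)}$ one can list a set 𝒲 of placed words, each with O*(r) breaks and length polynomial in n/η, such that the following holds. Some hierarchy of rectangles, with all sides at least δ/100 and leaf sides at most δ, admits a drawing of length (1+O(η))OPT whose placed words all lie in 𝒲. Each terminal's colour occurs on the curve of its leaf.

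*Proof.* Divide the crossings of each curve into consecutive groups of size ⌈ηm/r⌉. Slide each group to the last portal before its first crossing. This costs O(ηm|σ|/r), and hence O(η·OPT) in total.

The order-preserving assignment of groups to portals takes O(r/η) bits. Combine this with Lemma 12, or with the explicit word if the first alternative of Lemma 2 held. Let 𝒲 be the set of decoded descriptions meeting the stated bounds. The last assertion holds because no tree fits inside a leaf. ∎

## 6. The algorithm

Words may have polynomially many letters, so we must also bound the number of ways their crossings can be connected.

**Lemma 14.** Given a word with m letters and N breaks, one can list $2^{O(N)}m^{O(1)}$ non-crossing monochromatic partitions, in that time, with the following property. For every drawing F and every disk Δ with this boundary word, the list contains the partition induced by the components of F∩Δ.

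*Proof.* Apply Lemma 2 to ∂Δ alone. In the first alternative, m = O(N+1), so we can list all of the at most 4^m non-crossing partitions.

In the second, the seams cut Δ into cells. Each cell has at most two passages that run from seam to seam. Call a cell *plain* if it has no pole and no break. It is then a quadrilateral with two crossings, which form one block of the partition.

The other cells contain O(N+1) crossings in total. List the types of these crossings in order, their partition into cells, and their partition into components. There are $2^{O(N)}$ possibilities.

It remains to locate those among them that belong to no break. Specify the O(1) such crossings in cells with a pole explicitly. Any other shares its cell with a break. A path in the cell and the boundary subarc between them form a simple closed curve, so their heights differ by 0 or ±3. The list identifies the crossing's run, and O(1) further bits locate it.

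The plain cells form stacks between the other cells. Each stack matches two boundary intervals in reverse order, so the rest of the partition is determined. ∎

**States.** A state consists of a rectangle, a placed word in 𝒲, and a partition from Lemma 14. It also records, for each colour, the number of components inside the curve that do not reach it. This number must be 0 or 1.

Rectangle coordinates come from a set of polynomial size. Choose it so that every coordinate can be rounded by at most δ(η/n)^C without passing a terminal coordinate, for a large constant C. The costs below are sums of polynomially many distances, so this rounding changes them by at most η·OPT.

**Leaves.** For a rectangle with sides at most δ, require that the colour of each terminal in it occurs in the word. Connect each block by a (1+η)-approximate Steiner tree [1], projected onto the block's convex hull. After a negligible perturbation of the boundary points, these hulls are disjoint. The cost is at most 1+η times that of any realization of the partition.

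**Frames.** To combine two children, we must connect three placed words inside their frame. In the drawing of Theorem 13, the frame contains a forest, which cannot separate its three boundary curves. So two disjoint arcs avoiding this forest cut the frame into a disk.

The arcs can be chosen of length O(L), by following boundaries of the thin faces. Such a pair is specified up to isotopy by its ends, finitely many further choices, and its twisting numbers around the three curves. These numbers are O(L/δ), so we can enumerate polynomially many candidates. The boundary word of the resulting disk has O*(r) breaks. Enumerate its partitions by Lemma 14.

To price a partition, retract the frame onto the graph G formed by the parent's boundary and its cut. Lift the disk to the universal cover, where G becomes a tree. Charge each block the length of the subtree spanned by its points. Every realization has at least this length, up to the negligible frame width.

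The bound is also attained. Draw a short transversal across the frame between each two consecutive portals or corners, and pull the cutting arcs tight with respect to these transversals. The transversals become disjoint chords of the disk, at most one for each lifted transversal.

View the disk as convex. Inside the convex hull of each block, draw a tree that crosses once each chord separating the block and crosses no other chord. These trees are disjoint. Straightening them in the frame gives the charged length.

**Conclusion of the proof of Theorem 1.** Process rectangles in increasing size. Try all cuts, pairs of child states, parent words and frame partitions. Compute the resulting connectivity, and keep the cheapest solution for each valid state. At the root, require the empty word and exactly one component of each colour.

Every resulting solution gives three disjoint trees. By Theorem 13 and Lemma 14, the cheapest has length (1+O(η))OPT. Each terminal is within 2δ of the tree of its colour, so Lemma 5 attaches all terminals at total cost O(nδ) = O(η·OPT).

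The running time is $2^{O^*(r)} = n^{2^{O(1/\varepsilon)}}$. Taking η to be a sufficiently small multiple of ε proves the theorem. ∎

The integer height function relies on there being three colours. The case k ≥ 4 is not settled here.
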